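\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rcut}{\rho^{\mathrm{cut}}}
\newcommand{\rna}{\rho^{\mathrm{na}}}

\title{Non-adaptive Interviewing Beyond the Linear Programming Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the ProbeTop-$k$ problem, a firm may interview $T$ of $n$ applicants with independent values and hire $k$ of them. Epstein and Ma showed that a policy that fixes its interviews in advance, and decides on each applicant on the spot, can earn a fraction $1-\eps_k$ of the adaptive optimum, where $\eps_k=e^{-k}k^k/k!$. Their linear program can certify no more. We give a polynomial-time policy of the same kind whose guarantee is at least $1/(1+\eps_k+2\eps_k^3)$, which is larger for every $k$. We also determine the best possible guarantee up to $o(1/k)$. It equals
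\[
1-\frac1{\sqrt{2\pi k}}+\frac{\sqrt{\ln k}}{\sqrt{8\pi}\,k}+o\Big(\frac1k\Big),
\]
our policy attains it, and postponing the hiring decisions does not change it. Finally, when each applicant has a vanishing probability of a positive value, we find for every $k$ the exact guarantee of policies with fixed hiring cutoffs. The guarantees rest on a new upper bound for adaptive policies.
\end{abstract}

\section{Introduction}

A firm that is filling several positions would like to schedule its interviews ahead of time and to give each applicant an immediate answer. Both conveniences have a cost. A fixed schedule cannot react to what the first interviews reveal, and an immediate answer cannot take later applicants into account. This paper is about the size of that cost.

\textbf{The model.} In ProbeTop-$k$ there are $n$ applicants, whose values are independent and have known distributions. An interview reveals one value. The firm has time for $T$ interviews and collects the values of at most $k$ interviewed applicants. A policy is \emph{non-adaptive} if it fixes its ordered list of interviews in advance. It is \emph{committed} if it accepts or rejects each applicant before meeting the next one. We compare policies that have both properties with the best policy that need have neither.

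\textbf{The known guarantee.} The main theorem of \citet{EM} for this problem gives a non-adaptive, committed policy that earns a fraction $1-\eps_k$ of the optimum, where
\[
\eps_k=\frac{e^{-k}k^k}{k!}\sim\frac1{\sqrt{2\pi k}}.
\]
Their benchmark is a linear program, against which the factor is tight. This leaves open how well such policies can do against the optimal policy itself.

\subsection{Outline of Results}

All of our guarantees are attained by one polynomial-time algorithm. It outputs a \emph{cutoff policy}, which fixes in advance the interview list and a hiring cutoff for each applicant on it.

\textbf{A better guarantee for every $k$.} The algorithm earns at least a fraction $1/(1+\eps_k+2\eps_k^3)>1-\eps_k$ of the optimum, and somewhat more for $k\le3$ (Theorem~\ref{thm:all}). Table~\ref{tab:intro} gives some values.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
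\hline
$k$ & 1 & 2 & 3 & 4 & 5 & 10\\ \hline
Guarantee of \citet{EM} & 0.632 & 0.729 & 0.776 & 0.805 & 0.825 & 0.875\\ \hline
Guarantee of Theorem~\ref{thm:all} & 0.688 & 0.771 & 0.808 & 0.826 & 0.842 & 0.885\\ \hline
Upper bound of Theorem~\ref{thm:upper} & 0.780 & 0.824 & 0.848 & 0.863 & 0.874 & 0.904\\ \hline
\end{tabular}
\caption{Fractions of the adaptive optimum. The last row applies to all non-adaptive policies and uses $\lambda=2,\ 3.5,\ 5,\ 6,\ 7.5,\ 14$.}
\label{tab:intro}
\end{table}

\textbf{The optimal guarantee up to $o(1/k)$.} As $k$ grows, the algorithm improves on $1-\eps_k$ by $\sqrt{\ln k}/(\sqrt{8\pi}\,k)-o(1/k)$ (Theorem~\ref{thm:large}). Up to $o(1/k)$, no non-adaptive policy can guarantee more, even if it is not committed (Theorem~\ref{thm:upper}). Thus the leading loss $1/\sqrt{2\pi k}$ is unavoidable, and we identify the term that follows it. The same expansion, with error $O(1/k)$, holds for Sequential Offering (Corollary~\ref{cor:seq}).

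\textbf{An exact constant for small probabilities.} Suppose that each applicant has a positive value with probability at most $\theta$. As $\theta\to0$, the best guarantee of cutoff policies tends to a constant $\beta_k$ given by an integral equation (Theorem~\ref{thm:small}). Without this assumption, we do not determine the exact guarantee for any fixed $k$.

\section{Related Work}

\textbf{Stochastic probing.} \citet{AN} bound the adaptivity gap of monotone submodular objectives by $1-1/e$ under a matroid constraint, and \citet{BSZ} obtain $1/2$ under prefix-closed constraints. \citet{GS} analyze ProbeTop-$k$ through a min-max upper bound, which appears below as $R(k)$. The factor of \citet{EM} is the best published guarantee we know of for general $T$. \citet{FLX} and \citet{SS} give approximation schemes within a fixed class of policies, and \citet{PGR} introduced Sequential Offering.

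\textbf{Prophet inequalities.} When $T=n$, our problem is the $k$-unit prophet inequality with order selection, where the factor $1-\eps_k$ is due to \citet{Yan}. \citet{BGLPS} improved it by taking the better of two policies, an idea we also use. For $k=1$ and $T=n$, much more is known than Theorem~\ref{thm:all} gives. \citet{PT}, \citet{Singhal} and \citet{Li} recently proved that the answer there is the i.i.d.\ constant $0.745$ of \citet{HK} and \citet{Kertz}. Earlier, \citet{LPPSS} had reached this constant for small probabilities. Theorem~\ref{thm:small} extends that conclusion to all $k$ and $T$, for cutoff policies. \citet{JMZ} study i.i.d.\ instances with $k$ units.

\textbf{Techniques.} Mixing several acceptance rates follows the quantile strategies of \citet{CFHOV}. That Poisson sampling makes rank functions concave was exploited by \citet{DRY}. The sweep in Lemma~\ref{lem:chain} is the concave chain decomposition of a level in an arrangement \citep{AACS}. The instance in Theorem~\ref{thm:upper} combines common unit values with rare large ones, as is usual in hard instances for static prices \citep{CDL}.

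\section{Problem Formulation and Preliminaries}

An instance consists of integers $1\le k\le T\le n$ and independent, non-negative values $V_1,\dots,V_n$ with explicitly listed finite supports. Let $\OPT$ be the largest expected reward of a policy that conducts $T$ interviews adaptively and then hires the $k$ best applicants it has seen. We assume $\OPT>0$.

A cutoff policy fixes an ordered list of at most $T$ applicants and a cutoff $z_i\ge0$ for each. It hires a listed applicant $i$ if $V_i>z_i$ and a position is still open. For a class of policies, consider the infimum, over instances with $k$ positions, of the best expected reward in the class divided by $\OPT$. We write $\rcut_k$ for this infimum for cutoff policies, $\rho_k$ for non-adaptive committed policies, and $\rna_k$ for all non-adaptive policies. Then
\[
\rcut_k\le\rho_k\le\rna_k .
\]

Throughout, $m(\lambda)=\E\min\{k,\Pois(\lambda)\}$. This function is increasing and concave, with
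\[
m'(\lambda)=\PP(\Pois(\lambda)<k),\qquad m''(\lambda)=-\PP(\Pois(\lambda)=k-1),\qquad m(k)=k(1-\eps_k).
\]
We abbreviate $\eps=\eps_k$ and $a=m'(k)$.

\section{A Cutoff Policy for ProbeTop-$k$}\label{sec:main}

Section~\ref{sec:bench} introduces our benchmark. Sections~\ref{sec:plans} and~\ref{sec:alg} build the algorithm, and Section~\ref{sec:analysis} analyzes it for all $k$. The remaining subsections treat large $k$, small probabilities and Sequential Offering. Appendix~\ref{app:known} collects the known facts that we use, and Appendix~\ref{app:proofs} contains the proofs.

\subsection{Benchmark}\label{sec:bench}

For $z\ge0$ let $\phi_i(z)=\E(V_i-z)^+$, and rank the applicants by decreasing $\phi_i(z)$, breaking ties by index. Polynomially many breakpoints cut $(0,\infty)$ into open intervals on which every $\phi_i$ is affine and the ranking is constant. We call the points of these intervals \emph{regular}. For regular $z$, let $S(z)$ be the set of the $T$ top-ranked applicants, and let $N(z)$ count those $i\in S(z)$ with $V_i>z$. Define
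\[
q(z)=\E N(z),\qquad b(z)=\E\min\{k,N(z)\},\qquad U=\int_0^\infty b(z)\,dz .
\]
If $S(z)$ did not depend on $z$, then $U$ would be the expected sum of the $k$ largest values in that set. Letting the set vary with the level $z$ is enough to pay for all adaptivity.

\begin{lemma}\label{lem:bench}
Every instance satisfies $\OPT\le U$.
\end{lemma}

The proof is in Appendix~\ref{pf:bench}. To relate $U$ to linear programming, let $\Phi(z)$ be the sum of the $T$ largest numbers $\phi_i(z)$. It is convex, and $\Phi'(z)=-q(z)$. For $t\ge0$ put
\[
R(t)=\min_{z\ge0}\{tz+\Phi(z)\}.
\]
The function $R$ is concave, non-decreasing, piecewise linear and bounded, with $R(0)=0$. The minimum is attained where $q$ crosses $t$, so $R'(t)$ is the length of $\{z:q(z)>t\}$ for almost every $t$. By Fubini's theorem, every Lipschitz function $\psi$ with $\psi(0)=0$ satisfies
\begin{equation}\label{eq:fubini}
\int_0^\infty\psi(q(z))\,dz=\int_0^\infty\psi'(t)R'(t)\,dt .
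\end{equation}
In particular $R(t)=\int_0^\infty\min\{t,q(z)\}\,dz$, and so $U\le R(k)$. By duality, $R(k)$ is the value of the linear program of \citet{EM}.

\subsection{Plans}\label{sec:plans}

An \emph{option} is a pair $u=(i,z)$ of an applicant and a cutoff. We identify cutoffs that accept the same values. Let $p_u=\PP(V_i>z)$ and $v_u=\E(V_i\mid V_i>z)$, with $v_u=0$ if $p_u=0$. A \emph{plan} $H$ is a set of at most $T$ options that belong to distinct applicants. Let $B_u$ be independent Bernoulli variables with means $p_u$, and write
\[
N_H=\sum_{u\in H}B_u,\qquad q(H)=\sum_{u\in H}p_u,\qquad r(H)=\sum_{u\in H}p_uv_u .
\]
We call $q(H)$ the \emph{mass} of $H$. The cutoff policy that runs through $H$ in decreasing order of $v_u$ earns
\[
f(H)=\int_0^\infty\E\min\Big\{k,\sum_{u\in H:\,v_u>v}B_u\Big\}\,dv .
\]
This is the expected sum of the $k$ largest $v_u$ with $B_u=1$, so no other order earns more.

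\begin{lemma}\label{lem:chain}
One can compute in polynomial time plans $H_0,\dots,H_K$ with the following properties.
\begin{enumerate}
\item[(a)] We have $q(H_0)=0$, and the plan $H(z)=\{(i,z):i\in S(z)\}$ appears for every regular $z$.
\item[(b)] Each plan arises from the previous one by replacing an option $u$ with an option $u'$ such that $p_{u'}\ge p_u$.
\item[(c)] The graph of $R$ is the polygonal line through the points $(q(H_j),r(H_j))$, continued horizontally after the last one.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:static}
Every plan of positive mass satisfies $f(H)\ge\E\min\{k,N_H\}\cdot r(H)/q(H)$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{pf:chain}.

\subsection{Approximation Algorithm}\label{sec:alg}

Let $\mathcal P$ be the set of vectors $x\ge0$, indexed by options, whose sum is at most $T$ overall and at most $1$ over the options of each applicant. Define
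\[
\Lambda_x(v)=\sum_{u:\,v_u>v}x_up_u,\qquad G(x)=\int_0^\infty m(\Lambda_x(v))\,dv .
\]
The function $G$ is concave. The algorithm has three steps.
\begin{enumerate}
\item Compute the plans $H_0,\dots,H_K$.
\item Maximize $G$ over $\mathcal P$, and turn the maximizer into a plan by pipage rounding.
\item Among all these plans, run the one with the largest $f$.
\end{enumerate}
We write $\ALG$ for its expected reward. Lemmas~\ref{lem:chain} and~\ref{lem:static} show what Step~1 provides: whenever $q(z)>0$,
\begin{equation}\label{eq:static}
\ALG\ge b(z)\,\frac{R(q(z))}{q(z)} .
\end{equation}
Step~2 lets us divide the interviews among several acceptance rates.

\begin{lemma}\label{lem:mix}
Let $t_1,\dots,t_J>0$, and let $w_1,\dots,w_J\ge0$ have sum at most $1$. With $\lambda_j=\sum_{i\le j}w_it_i$,
\[
\ALG\ge\max_{x\in\mathcal P}G(x)\ge\sum_{j=1}^J\frac{R(t_j)}{t_j}\big(m(\lambda_j)-m(\lambda_{j-1})\big).
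\]
\end{lemma}

The proof is in Appendix~\ref{pf:mix}. We state our guarantees for an exact maximizer of $G$. The ellipsoid method reaches relative error $\xi$ in time polynomial in the input size and $\log(1/\xi)$. The analysis uses only Lemma~\ref{lem:mix} and the inequalities $\ALG\ge f(H_j)$, so this error multiplies every guarantee by $1-\xi$.

\subsection{Analysis of $\ALG$}\label{sec:analysis}

Inequality \eqref{eq:static} can be read backwards, as an upper bound on the integrand of $U$. Scale the values so that $\ALG=1$. If $R(k)\le1$, then $U\le1$ and the algorithm is optimal. Otherwise there are $X,Y>0$ with
\begin{equation}\label{eq:XY}
R(ke^{-Y})=1,\qquad R(ke^X)=e^X,
\end{equation}
because $R$ is continuous and bounded and $R(0)=0$.

\begin{lemma}\label{lem:elastic}
We have $U\le1+XY/(X+Y)$.
\end{lemma}

So $U$ can be large only if $X$ and $Y$ are both large. But then the firm does well by being selective at first and lenient at the end. To quantify this, let $\mu(l)=m(kl)/k$ and
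\[
\Theta(X,Y,w)=\mu\big((1-w)e^{-Y}+we^X\big)+(e^Y-1)\,\mu\big((1-w)e^{-Y}\big).
\]
Call a pair $(X,Y)$ of positive numbers \emph{admissible} if $\Theta(X',Y',w)\le1$ for all $0<X'\le X$, $0<Y'\le Y$ and $w\in[0,1]$.

The pair in \eqref{eq:XY} is admissible. Indeed, let $t_1=ke^{-Y'}$ and $t_2=ke^{X'}$. Since $R$ is non-decreasing and $R(t)/t$ is non-increasing, we have $R(t_1)/t_1\ge e^{Y'}/k$ and $R(t_2)/t_2\ge1/k$. Lemma~\ref{lem:mix} with weights $1-w$ and $w$ then gives $1\ge\Theta(X',Y',w)$.

Define $c_1=0.452$, $c_2=0.297$, $c_3=0.237$, and $c_k=\eps_k+2\eps_k^3$ for $k\ge4$. The first three constants are smaller than $\eps_k+2\eps_k^3$.

\begin{lemma}\label{lem:calc}
Every admissible pair satisfies $XY/(X+Y)<c_k$.
\end{lemma}

Lemmas~\ref{lem:elastic} and~\ref{lem:calc} are proved in Appendices~\ref{pf:elastic} and~\ref{pf:calc}. Together with Lemma~\ref{lem:bench}, they give our first theorem.

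\begin{theorem}\label{thm:all}
Every instance with $k$ positions satisfies
\[
\frac{\ALG}{\OPT}\ge\frac1{1+c_k}\ge\frac1{1+\eps_k+2\eps_k^3}>1-\eps_k .
\]
\end{theorem}

The last inequality holds because $(1-\eps)(1+\eps+2\eps^3)=1-\eps^2(1-2\eps+2\eps^2)<1$.

\subsection{Many Positions and Tightness}

For large $k$, Theorem~\ref{thm:all} improves on $1-\eps_k$ by about $1/(2\pi k)$. The algorithm does better than that. If the variance of $N(z)$ is noticeably below $k$ at a level where $q(z)$ is near $k$, then a plan from Step~1 loses little. Otherwise $b(z)$ stays well below $\min\{k,q(z)\}$ until $q(z)$ is about $\sqrt{k\ln k}$ away from $k$. This slack pays for a short and very lenient final phase.

\begin{theorem}\label{thm:large}
Uniformly over instances with $k$ positions, as $k\to\infty$,
\[
\frac{\ALG}{\OPT}\ge1-\frac1{\sqrt{2\pi k}}+\frac{\sqrt{\ln k}}{\sqrt{8\pi}\,k}-o\Big(\frac1k\Big).
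\]
\end{theorem}

\begin{theorem}\label{thm:upper}
For all $k\ge1$ and $\lambda>0$,
\[
\rna_k\le\frac{m(k)+a(\lambda-k)}{m(\lambda)+a(\lambda-m(\lambda))}.
\]
Together with Theorem~\ref{thm:large}, this shows that each of $\rcut_k$, $\rho_k$ and $\rna_k$ equals
\begin{equation}\label{eq:expansion}
1-\frac1{\sqrt{2\pi k}}+\frac{\sqrt{\ln k}}{\sqrt{8\pi}\,k}+o\Big(\frac1k\Big).
\end{equation}
\end{theorem}

The proofs are in Appendices~\ref{pf:large} and~\ref{pf:upper}.

\subsection{Small Probabilities}

Call an instance \emph{$\theta$-small} if $\PP(V_i>0)\le\theta$ for all $i$. Let $\beta_k$ be the unique $\beta\in(0,1)$ such that
\begin{equation}\label{eq:kertz}
\int_0^\infty m^{-1}\big(\beta k\,\PP(\Pois(t)>k)\big)\,\frac{dt}{t^2}=1 .
\end{equation}
For $k=1$, integration by parts and the substitution $s=e^{-t}$ turn this into Kertz's equation $\int_0^1ds/(\beta^{-1}-1+s-s\ln s)=1$, so $\beta_1\approx0.745$. Numerical integration gives $\beta_2\approx0.805$.

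\begin{theorem}\label{thm:small}
Let $k\ge1$ and $\theta\in(0,1)$. Every $\theta$-small instance satisfies $\ALG\ge(1-\theta)\beta_k\OPT$. Conversely, for every $\xi>0$ there is a $\theta$-small instance on which no cutoff policy earns more than $(\beta_k+\xi)\OPT$.
\end{theorem}

The proof is in Appendix~\ref{pf:small}. In particular $\rcut_k\le\beta_k$. The instances behind Theorem~\ref{thm:upper} are $\theta$-small with $\theta\to0$, so $\beta_k$ also has the expansion \eqref{eq:expansion}.

\subsection{Sequential Offering}

In Sequential Offering, the firm sends at most $T$ offers, one at a time. Each candidate has a known value and accepts with a known probability. Acceptances are binding, and there may be at most $k$ of them. Let $V_i$ be the candidate's value if they would accept, and $0$ otherwise. Every offering policy is then a ProbeTop-$k$ policy. Conversely, an option with $p_u>0$ hires exactly when $V_i>0$, so our plans are lists of offers.

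\begin{corollary}\label{cor:seq}
The guarantees of Theorems~\ref{thm:all} and~\ref{thm:large} hold for non-adaptive Sequential Offering. The worst-case ratio between the best non-adaptive and the best adaptive offering policy is \eqref{eq:expansion}, with $O(1/k)$ in place of $o(1/k)$.
\end{corollary}

The upper bound is proved at the end of Appendix~\ref{pf:upper}.

\section{Future Directions}

We conjecture that $\rcut_k=\beta_k$ for every $k$, that is, that Theorem~\ref{thm:small} needs no assumption on the probabilities. We have proved this only up to $o(1/k)$. An applicant with a large acceptance probability reduces the variance for both the policy and the benchmark, and a proof must compare the two effects. Already for $k=1$ and $T=n$, \citet{Singhal} and \citet{Li} do so with computer-verified estimates. The exact values of $\rho_k$ and $\rna_k$ for fixed $k$ are also left open.

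\appendix

\section{Useful Known Results}\label{app:known}

In this appendix, $N$ is a sum of independent Bernoulli variables, with mean $q$ and variance $\sigma^2$.

\begin{proposition}\label{prop:poisson}
We have $\E\min\{k,N\}\ge m(q)$. If every summand has mean at most $\theta<1$, then also $\E\min\{k,N\}\le m(q)/(1-\theta)$.
\end{proposition}

The first bound holds because a Bernoulli variable with mean $p$ is below $\Pois(p)$ in the convex order. For the second, that variable is stochastically below $\Pois(p/(1-\theta))$, and $m(q/(1-\theta))\le m(q)/(1-\theta)$ by concavity.

\begin{proposition}[Pipage rounding; \citealp{CCPV}]\label{prop:pipage}
Let $f$ be monotone and submodular. Let $F(x)$ be its expectation on the random set that contains each element $u$ independently with probability $x_u$. For every $x$ in the polytope of a matroid, there is an independent set $H$ with $f(H)\ge F(x)$. It can be found in polynomial time if $F$ can be evaluated in polynomial time.
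\end{proposition}

\begin{proposition}\label{prop:estimates}
\begin{enumerate}
\item[(a)] (Stirling) The sequence $\eps_k$ decreases, and $\eps_k=(2\pi k)^{-1/2}+O(k^{-3/2})$.
\item[(b)] (Ramanujan; see \citealp{Watson}) We have $\frac12-\frac\eps2\le a\le\frac12-\frac\eps3$.
\item[(c)] (Chernoff) For $t\ge0$, we have $\PP(\Pois(\lambda)\le\lambda-t)\le e^{-t^2/(2\lambda)}$ and $\PP(\Pois(\lambda)\ge\lambda+t)\le e^{-t^2/(2\lambda+2t)}$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:normal}
\begin{enumerate}
\item[(a)] There is an absolute constant $C$ such that $\E(N-q)^+\le\sigma/\sqrt{2\pi}+C$.
\item[(b)] As $\sigma\to\infty$, both $\PP(N\ge q+x\sigma)$ and $\PP(N\le q-x\sigma)$ are $1+o(1)$ times the standard normal tail at $x$, uniformly over $N$ and $0\le x\le\sigma^{1/4}$.
\end{enumerate}
\end{proposition}

Part (a) is the Berry--Esseen bound for Lipschitz test functions \citep[Chapter~3]{CGS}; the third absolute central moments of the summands add up to at most $\sigma^2$. Part (b) is Cram\'er's theorem for bounded summands \citep{Feller}.

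\section{Proofs of Section~\ref{sec:main}}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:bench}}\label{pf:bench}

We start with an exchange inequality. Let $z<z'$ be regular. Suppose that $j$ is ranked above $i$ at $z$, and below $i$ at $z'$. Then
\begin{equation}\label{eq:exchange}
\PP(V_j>z)\ge\frac{\phi_j(z)-\phi_j(z')}{z'-z}\ge\frac{\phi_i(z)-\phi_i(z')}{z'-z}\ge\PP(V_i>z').
\end{equation}

A state of an adaptive policy consists of the set $\mathcal A$ of applicants not yet interviewed, the number $t\le|\mathcal A|$ of interviews left, and the function $n_0(z)$ that counts the observed values above $z$. Let $S_{\mathcal A,t}(z)$ be the $t$ top-ranked members of $\mathcal A$ at $z$, and define
\[
U(\mathcal A,t,n_0)=\int_0^\infty\E\min\Big\{k,\ n_0(z)+\sum_{i\in S_{\mathcal A,t}(z)}\mathbf 1\{V_i>z\}\Big\}\,dz .
\]
This equals $U$ in the initial state, and it equals the reward when $t=0$. It therefore suffices to show that interviewing any $i\in\mathcal A$ does not increase it in expectation.

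Let $S'(z)=S_{\mathcal A\setminus\{i\},t-1}(z)$. Then $S_{\mathcal A,t}(z)$ consists of $S'(z)$ and one more applicant $j(z)$, who is either $i$ or ranked above $i$. Hence
\[
D(z)=\phi_{j(z)}(z)-\phi_i(z)\ge0 .
\]
The term $\phi_{j(z)}(z)$ is the sum of the $t$ largest $\phi$-values in $\mathcal A$ minus the sum of the $t-1$ largest in $\mathcal A\setminus\{i\}$. So $D$ extends to a continuous, piecewise linear function, which vanishes for large $z$.

Let $C(z)=n_0(z)+\sum_{j\in S'(z)}\mathbf 1\{V_j>z\}$ and $P(z)=\PP(C(z)<k)$. Neither $i$ nor $j(z)$ lies in $S'(z)$, so the expected decrease caused by the interview is
\begin{equation}\label{eq:decrease}
\int_0^\infty P(z)\big(\PP(V_{j(z)}>z)-\PP(V_i>z)\big)\,dz=-\int_0^\infty P(z)D'(z)\,dz .
\end{equation}

We claim that the step function $P$ is non-decreasing. For regular $z<z'$, match the members of $S'(z)\cap S'(z')$ with themselves, and match $S'(z)\setminus S'(z')$ arbitrarily with $S'(z')\setminus S'(z)$. By \eqref{eq:exchange}, each indicator in $C(z)$ has at least the mean of its partner in $C(z')$. Also $n_0(z)\ge n_0(z')$. So $C(z)$ stochastically dominates $C(z')$, which proves the claim.

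Integration by parts now shows that \eqref{eq:decrease} equals $P(0+)D(0)+\int_{(0,\infty)}D\,dP\ge0$. \qed

\subsection{Proofs of Lemmas~\ref{lem:chain} and~\ref{lem:static}}\label{pf:chain}

For Lemma~\ref{lem:chain}, sweep $z$ downwards. Start above all values, where $H(z)$ has mass $0$, and stop in the lowest interval. Let $\zeta>0$ be a breakpoint, and let $z<\zeta<z'$ lie in the two adjacent intervals. We pass from $H(z')$ to $H(z)$ one option at a time. An applicant in both sets has their cutoff lowered. An applicant in $S(z')\setminus S(z)$ is replaced by one in $S(z)\setminus S(z')$. This gives (a), and (b) follows from \eqref{eq:exchange}.

By continuity, both $S(z)$ and $S(z')$ attain $\Phi(\zeta)$. Hence all applicants in their symmetric difference have the same value $\phi_i(\zeta)$. Each option $u$ of an applicant $i$ in this passage accepts the values above $\zeta$ and rejects those below, so $p_u(v_u-\zeta)=\phi_i(\zeta)$. Every plan $H$ in the passage therefore satisfies
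\[
r(H)=\zeta q(H)+\Phi(\zeta)\ge R(q(H)).
\]
Conversely, every option of $i$ has $p_u(v_u-y)\le\phi_i(y)$ for all $y\ge0$, so every plan has $r(H)\le R(q(H))$. Thus the concave function $R$ meets its upper bound $\zeta t+\Phi(\zeta)$ at the masses of the passage, and hence also between them. The last plan has $r(H_K)=\Phi(0)\ge\sup R$. This proves (c).

For Lemma~\ref{lem:static}, adding an option $u$ to a plan $H'$ increases $\E\min\{k,N_{H'}\}$ by $p_u\PP(N_{H'}<k)$ and increases the mass by $p_u$. The factor $\PP(N_{H'}<k)$ can only fall as options are added. So the ratio $\E\min\{k,N_{H'}\}/q(H')$, which is a weighted average of the factors so far, can only fall as well. It follows that $\E\min\{k,N_{H'}\}\ge q(H')\,\E\min\{k,N_H\}/q(H)$ for all $H'\subseteq H$. Apply this to $H'=\{u\in H:v_u>v\}$ and integrate over $v$. \qed

\subsection{Proof of Lemma~\ref{lem:mix}}\label{pf:mix}

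Plans are the independent sets of a truncated partition matroid, whose polytope is $\mathcal P$. The formula for $f$ defines a monotone submodular function on all sets of options. Its extension $F(x)$ is obtained by giving $B_u$ the mean $x_up_u$ and summing over all options, so dynamic programming evaluates it exactly. Proposition~\ref{prop:poisson} gives $F(x)\ge G(x)$, and Proposition~\ref{prop:pipage} gives the first inequality.

By Lemma~\ref{lem:chain}(c), for each $j$ there is $x^j\in\mathcal P$, a mixture of at most two plans, with $\Lambda_{x^j}\le t_j$ and $\int_0^\infty\Lambda_{x^j}(v)\,dv=R(t_j)$. Let $x=\sum_jw_jx^j\in\mathcal P$. Fix $v$ and put $s_j=\sum_{i\le j}w_i\Lambda_{x^i}(v)\le\lambda_j$. Using the concavity of $m$ twice,
\[
m(s_j)-m(s_{j-1})\ge m\big(\lambda_{j-1}+w_j\Lambda_{x^j}(v)\big)-m(\lambda_{j-1})\ge\frac{\Lambda_{x^j}(v)}{t_j}\big(m(\lambda_j)-m(\lambda_{j-1})\big).
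\]
Sum over $j$ and integrate over $v$. \qed

\subsection{Proof of Lemma~\ref{lem:elastic}}\label{pf:elastic}

Let $t_-=ke^{-Y}$ and $t_+=ke^X$. Define $\psi(t)$ to be $t$ on $[0,t_-]$, $t/R(t)$ on $[t_-,t_+]$, and $k$ on $[t_+,\infty)$. By \eqref{eq:XY} the three pieces agree at their endpoints. We have $b(z)\le\psi(q(z))$: the middle piece is \eqref{eq:static}, and the other two are immediate. With $\eta(t)=tR'(t)/R(t)$, identity \eqref{eq:fubini} gives
\[
U\le R(t_-)+\int_{t_-}^{t_+}\frac{R-tR'}{R^2}\,R'\,dt=1+\int_{t_-}^{t_+}(\eta-\eta^2)\,\frac{dt}t .
\]
On this interval, $\int dt/t=X+Y$ and $\int\eta\,dt/t=\ln R(t_+)-\ln R(t_-)=X$. By the Cauchy--Schwarz inequality, $\int\eta^2\,dt/t\ge X^2/(X+Y)$. Hence $U\le1+X-X^2/(X+Y)=1+XY/(X+Y)$. \qed

\subsection{Proof of Lemma~\ref{lem:calc}}\label{pf:calc}

\textbf{Step 1: two estimates for $\mu$.} Let $g(l)=1-\mu(l)$ and $h(l)=l-\mu(l)$. They have the same second derivative, which is proportional to $l^{k-1}e^{-kl}$. We obtain $g$ by integrating it twice from $\infty$, and $h$ by integrating it twice from $0$. Integration over half-lines preserves log-concavity, so $g$ and $h$ are log-concave. Moreover $g(1)=h(1)=\eps$, $g'(1)=-a$ and $h'(1)=1-a$. The concave function $(1-a)\ln g+a\ln h$ is therefore stationary at $1$, and
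\begin{equation}\label{eq:gh}
g(l)^{1-a}h(l)^a\le\eps\qquad\text{for all }l>0 .
\end{equation}

Next, suppose that a positive function $\psi$ has non-increasing elasticity $l\psi'(l)/\psi(l)$. Then so does $\Psi(l)=\int_0^l\psi$, because $\Psi(l)/(l\psi(l))=\int_0^1\psi(ls)/\psi(l)\,ds$ is non-decreasing. The elasticity of $h''$ is $k-1-kl$, so $\ln h$ is concave in $\ln l$. For any $l_0>0$ this gives $h(l)\le h(l_0)(l/l_0)^\gamma$, where $\gamma=l_0h'(l_0)/h(l_0)>1$. Maximizing $(1-a-l)l^{\gamma-1}$, we find that for $0<l\le1-a$,
\begin{equation}\label{eq:delta}
(1-a-l)\frac{h(l)}l\le\frac{h(l_0)}{\gamma-1}\left(\frac{(1-a)(\gamma-1)}{\gamma l_0}\right)^{\gamma}.
\end{equation}
Let $\delta$ be an upper bound on the right side, for some $l_0$.

\textbf{Step 2: a product inequality.} Let $(X,Y)$ be admissible, and put
\[
A=(1-a)(1-e^{-Y}),\qquad B=a(e^X-1).
\]
Take $w=a$ in the definition of $\Theta$. The two arguments of $\mu$ are $l=1-A+B$ and $l_1=1-a-A$. Since $(e^Y-1)l_1=A$, inequality \eqref{eq:delta} gives $(e^Y-1)\mu(l_1)\ge A-\delta$. So admissibility implies $g(l)\ge A-\delta$, and then $h(l)=g(l)+l-1\ge B-\delta$. If $A,B>\delta$, we conclude from \eqref{eq:gh} that
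\begin{equation}\label{eq:product}
(A-\delta)^{1-a}(B-\delta)^a\le\eps .
\end{equation}

\textbf{Step 3: a sufficient condition.} Write $c=c_k$. Suppose that, for some $Z\ge2c$,
\begin{enumerate}
\item[(i)] neither $(c,Z)$ nor $(Z,c)$ is admissible;
\item[(ii)] both $(1-a)(1-e^{-c})$ and $a(e^c-1)$ are at least $2\delta$;
\item[(iii)] $\dfrac1c+\dfrac{Z^2}{12(Z-c)}\le\dfrac1{\eps+\delta}$.
\end{enumerate}
We show that the lemma follows. Otherwise we can shrink an admissible pair until $1/X+1/Y=1/c$, and it remains admissible. Then $X,Y>c$, so (i) gives $X,Y<Z$. With $M=\max\{X,Y\}\in[2c,Z]$ we have $X+Y=M^2/(M-c)\le Z^2/(Z-c)$. Using $\frac12\coth\frac t2<\frac1t+\frac t{12}$ and (iii),
\[
\frac{1-a}A+\frac aB=\frac12\coth\frac Y2+\frac12\coth\frac X2<\frac1c+\frac{X+Y}{12}\le\frac1{\eps+\delta}.
\]
The function $s\mapsto\ln(1/s-\delta)$ is convex and decreasing on $(0,1/(2\delta)]$. By (ii), this interval contains $1/A$ and $1/B$. Jensen's inequality now gives $(1-a)\ln(A-\delta)+a\ln(B-\delta)>\ln\eps$, contradicting \eqref{eq:product}.

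\textbf{Step 4: the case $k\ge4$.} Here $\eps\le0.2$. We take $\delta=\eps^3$ and $Z=9\eps$, and use Proposition~\ref{prop:estimates}(b) throughout.

To justify this $\delta$, put $l_0=1$ and $s=1-a-\eps\in[\frac14,\frac12]$. The right side of \eqref{eq:delta} is then $\eps^2s^{s/\eps}\le\eps^22^{-1/(2\eps)}\le\eps^3$, because $2^{t/2}\ge t$ for $t\ge4$.

The function $(\frac12+\frac\eps3)(1-e^{-9\eps})$ is concave in $\eps$ and vanishes at $0$, so it is at least $2.36\,\eps$ on $[0,0.2]$. At $(X,Y)=(c,Z)$ we therefore have
\[
A-\delta\ge2.32\,\eps,\qquad B-\delta\ge\tfrac{1-\eps}2\big(\eps+2\eps^3+\tfrac{\eps^2}2\big)-\eps^3=\eps\big(\tfrac12-\tfrac\eps4-\tfrac{\eps^2}4-\eps^3\big)\ge0.432\,\eps .
\]
This violates \eqref{eq:product}, since $a\le\frac12$ and $2.32\cdot0.432>1$. At $(X,Y)=(Z,c)$ we have
\[
A-\delta\ge\big(\tfrac12+\tfrac\eps3\big)\big(\eps-\tfrac{\eps^2}2\big)-\eps^3\ge0.45\,\eps,\qquad B-\delta\ge\tfrac{1-\eps}2\big(9\eps+\tfrac{81}2\eps^2\big)-\eps^3\ge4.5\,\eps .
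\]
This also violates \eqref{eq:product}, since $a\ge0.4$ and $0.45\cdot10^{0.4}>1$. So (i) holds. The same estimates give (ii), as $0.432\,\eps\ge2\eps^3$. Finally, (iii) follows from
\[
\frac{Z^2}{12(Z-c)}=\frac{81\eps}{12(8-2\eps^2)}\le0.86\,\eps<0.89\,\eps\le\frac\eps{(1+\eps^2)(1+2\eps^2)}=\frac1{\eps+\delta}-\frac1c .
\]

\textbf{Step 5: the cases $k\le3$.} For $k=1,2,3$, respectively,
\[
g(l)=e^{-l},\quad(1+l)e^{-2l},\quad\big(1+2l+\tfrac32l^2\big)e^{-3l}.
\]
Each entry in the last five columns below is a single evaluation of an explicit formula, rounded in the unfavorable direction. The column $\delta$ bounds the right side of \eqref{eq:delta}.
\begin{center}
\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$k$ & $c$ & $Z$ & $l_0$ & $\delta$ & $\Theta(c,Z,0.3)$ & $\Theta(Z,c,0.3)$ & left of (iii) & right of (iii)\\ \hline
1 & 0.452 & 1.9 & 0.30 & 0.0452 & 1.003 & 1.119 & 2.4202 & 2.4208\\
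2 & 0.297 & 1.2 & 0.37 & 0.0144 & 1.005 & 1.038 & 3.4999 & 3.5078\\
3 & 0.237 & 1.0 & 0.40 & 0.0064 & 1.011 & 1.028 & 4.3287 & 4.3394\\ \hline
\end{tabular}
\end{center}
The table verifies (i) and (iii). In all three cases, both quantities in (ii) exceed $0.1>2\delta$. \qed

\subsection{Proof of Theorem~\ref{thm:large}}\label{pf:large}

We take $k$ large, and all error terms depend on $k$ alone. Scale the values so that $R(k)=k$; then $U\le k$. Put
\[
W=\sqrt{k(\ln k-8\ln\ln k)},\qquad \ell=\eps\,(k-W/2).
\]
Since $W/\sqrt k=\sqrt{\ln k}-o(1)$, the quantity $1-\ell/k$ has the expansion \eqref{eq:expansion}. We will show that
\begin{equation}\label{eq:goal}
\ALG\ge\frac{k+U}2-\ell'\qquad\text{for some }\ell'=\ell+o(1).
\end{equation}
This suffices by Lemma~\ref{lem:bench}, because the right side exceeds $(1-\ell'/k)U$ by $(k-U)(\frac12-\ell'/k)\ge0$. Note that $k\eps-\ell=O(\sqrt{\ln k})$.

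\textbf{Case 1: $R(k+W)\ge k+(\frac12+k^{-1/5})W$.} Let $t=k^{3/10}\le W$. By concavity, $R(k+t)\ge k+(\frac12+k^{-1/5})t$. We have $|m''|\le\eps$ on $[k,\infty)$, and $a\ge(1-\eps)/2$. Lemma~\ref{lem:mix} with the single rate $k+t$ gives
\[
\ALG\ge m(k+t)-\big(\tfrac12-k^{-1/5}\big)t\ge k-k\eps+k^{1/10}-\tfrac\eps2(t+t^2)\ge k-k\eps+\tfrac12k^{1/10}.
\]
This is at least $k-\ell$, so \eqref{eq:goal} holds.

\textbf{Case 2: some regular $z$ has $|q(z)-k|\le W$ and $\operatorname{Var}N(z)\le k-k^{3/4}$.} Let $H$ be the last plan of Lemma~\ref{lem:chain} whose mass is at most $k$. If $H$ is not $H_K$, then $q(H)>k-1$, and $r(H)\ge q(H)$ by the concavity of $R$. If it is $H_K$, then $q(H)\ge q(z)$ and $r(H)=k$. In both situations, $q(H)\ge k-W$ and $r(H)\ge k-1$.

The function $p(1-p)$ is $1$-Lipschitz, so Lemma~\ref{lem:chain}(b) gives
\[
\operatorname{Var}N_H\le\operatorname{Var}N(z)+|q(H)-q(z)|\le k-k^{3/4}+2W .
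\]
By Proposition~\ref{prop:normal}(a), $\E(N_H-k)^+\le\E(N_H-q(H))^+\le k\eps-k^{1/4}/6$. Lemma~\ref{lem:static} now yields
\[
\ALG\ge(k-1)\Big(1-\frac{k\eps-k^{1/4}/6}{k-W}\Big)\ge k-k\eps+\frac{k^{1/4}}6-O(\sqrt{\ln k})\ge k-\ell .
\]

\textbf{Case 3: neither of the above.} Let $D=(\ln k)^2$. We first show that, for regular $z$,
\begin{equation}\label{eq:slack}
\min\{k,q(z)\}-b(z)\ge2D\qquad\text{whenever }|q(z)-k|\le W .
\end{equation}
The left side is $\E(k-N(z))^+$ if $q(z)\ge k$, and $\E(N(z)-k)^+$ otherwise. Let $d=\sqrt{k/\ln k}$. In either situation, the left side is at least $d$ times the probability that $N(z)$ deviates from its mean by at least $W+d$ in the relevant direction. The variance $\sigma^2$ of $N(z)$ lies in $[k-k^{3/4},k+W]$. Hence $x=(W+d)/\sigma$ satisfies $1\le x^2\le\ln k-8\ln\ln k+3$. By Proposition~\ref{prop:normal}(b), the left side of \eqref{eq:slack} is $\Omega(d\,e^{-x^2/2}/x)=\Omega((\ln k)^3)$. This proves \eqref{eq:slack}.

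Let $w=D/W$. Let $Q$ equal $t_2=k+W$ with probability $w$, and $t_1=k-D/(1-w)$ otherwise. Then $\E Q=k$. The function $t\mapsto\min\{k,t\}-\E\min\{Q,t\}$ is at most $D$, and it vanishes outside $[t_1,t_2]\subseteq[k-W,k+W]$. By \eqref{eq:slack}, its value at $q(z)$ is always at most half of $\min\{k,q(z)\}-b(z)$. Integrating over $z$ gives $k-\E R(Q)\le(k-U)/2$, that is,
\[
\E R(Q)\ge\frac{k+U}2 .
\]

Apply Lemma~\ref{lem:mix} to $t_1,t_2$ with weights $1-w,w$. Here $\lambda_1=k-wt_2$ and $\lambda_2=k$. Since $m(k)-m(\lambda_1)\ge wt_2-k\eps$,
\[
\ALG\ge\E R(Q)-\frac{R(t_2)}{t_2}\,k\eps-\frac{R(t_1)}{t_1}\big(\lambda_1-m(\lambda_1)\big).
\]
We have $R(t_1)/t_1\le2$ and $k-\lambda_1\ge Dk/W\ge\sqrt k(\ln k)^{3/2}$. By Proposition~\ref{prop:estimates}(c),
\[
\lambda_1-m(\lambda_1)=\E(\Pois(\lambda_1)-k)^+\le\lambda_1\PP(\Pois(\lambda_1)\ge k)\le ke^{-(\ln k)^3/2}=o(1).
\]
Because we are not in Case~1,
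\[
\frac{R(t_2)}{t_2}\,k\eps\le\eps\Big(k-\frac k{k+W}\big(\tfrac12-k^{-1/5}\big)W\Big)=\ell+O(\eps Wk^{-1/5})=\ell+o(1).
\]
The last four displays give \eqref{eq:goal}. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}\label{pf:upper}

Let $T$ and $M$ be large, and put $\theta=\lambda/T$. There are $T$ \emph{common} applicants, each worth $1$ with probability $\theta$. There are also $T$ \emph{rare} applicants, each worth $M$ with probability $a\theta/M$. All other realizations are $0$.

Consider a non-adaptive policy that lists $j$ common applicants. By Proposition~\ref{prop:poisson}, it earns at most
\[
\frac{m(j\theta)}{1-\theta}+a(\lambda-j\theta)\le\frac{m(k)+a(\lambda-k)}{1-\theta},
\]
because $m(t)-at$ is maximized at $t=k$. Randomizing the list does not help.

An adaptive policy can interview common applicants until $k$ of them have value $1$ or time runs out, and spend any remaining interviews on rare ones. Let $\tau$ be the number of common interviews, and let $\bar m$ be the expected number of ones found. Wald's identity gives $\bar m=\theta\,\E\tau$, and Proposition~\ref{prop:poisson} gives $\bar m\ge m(\lambda)$. Finding a value $M$ adds at least $M-1$ to the reward. So, in the limit $M\to\infty$, this policy earns at least
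\[
\bar m+a\theta(T-\E\tau)=\bar m+a(\lambda-\bar m)\ge m(\lambda)+a(\lambda-m(\lambda)).
\]
Letting $T\to\infty$ proves the stated bound.

Now take $\lambda=k+s$ with $s=\sqrt{k\ln k}$. By Proposition~\ref{prop:estimates}(c),
\[
k-m(\lambda)\le\int_s^\infty e^{-t^2/(2\lambda)}\,dt\le\frac\lambda s\,e^{-s^2/(2\lambda)}=O\big((\ln k)^{-1/2}\big).
\]
The bound therefore equals
\[
\frac{k+as-k\eps}{k+as-o(1)}=1-\eps+\frac{a\eps s}k+o\Big(\frac1k\Big),
\]
which is \eqref{eq:expansion} by parts (a) and (b) of Proposition~\ref{prop:estimates}.

For Corollary~\ref{cor:seq}, read the same instance as an offering instance. The adaptive policy now turns to the rare candidates after $k-1$ acceptances, so that one position stays open. This lowers $\bar m$, and hence the limiting reward, by at most $1$. The ratio changes by $O(1/k)$. \qed

\subsection{Proof of Theorem~\ref{thm:small}}\label{pf:small}

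Let $L(t)=k\,\PP(\Pois(t)>k)=m(t)-tm'(t)$. Then $L'(t)=t|m''(t)|$, and $L(t)=O(t^2)$ near $0$. The left side of \eqref{eq:kertz} is finite, continuous and strictly increasing for $\beta\in[0,1)$, and it vanishes at $0$. Since $m^{-1}(y)>y$ for $y\in(0,k)$, its limit as $\beta\to1$ exceeds $\int_0^\infty L(t)t^{-2}dt=\int_0^\infty|m''|=1$. So $\beta_k$ is well defined. Put $\lambda(t)=m^{-1}(\beta_kL(t))$. This function is increasing and bounded, and
\begin{equation}\label{eq:time}
\int_0^\infty\frac{d\lambda(t)}t=\int_0^\infty\frac{\lambda(t)}{t^2}\,dt=1 .
\end{equation}

\textbf{The guarantee.} Take a grid $0=t_0<t_1<\dots<t_J$ and the weights $w_j=(\lambda(t_j)-\lambda(t_{j-1}))/t_j$. By \eqref{eq:time}, their sum is at most $1$. Apply Lemma~\ref{lem:mix}, and then refine and extend the grid. Integration by parts and \eqref{eq:fubini} give
\[
\ALG\ge\beta_k\int_0^\infty\frac{R(t)}t\,dL(t)=\beta_k\int_0^\infty R(t)|m''(t)|\,dt=\beta_k\int_0^\infty m(q(z))\,dz .
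\]
On a $\theta$-small instance, the last integral is at least $(1-\theta)U$ by Proposition~\ref{prop:poisson}. Lemma~\ref{lem:bench} completes this half.

\textbf{Tightness.} Let $\omega(t)=1/m'(\lambda(t))$, which is increasing and bounded. For $t>0$ define
\[
\nu(t)=\int_t^\infty\frac{\omega(s)}{s^2}\,ds,\qquad R^*(t)=t\,\nu(t).
\]
Then $\nu$ is a decreasing bijection of $(0,\infty)$. The function $R^*$ is bounded, non-decreasing and concave, since $(R^*)'=\nu-\omega/t\ge0$ and $(R^*)''=-\omega'/t\le0$. Let $\Lambda^*(v)=\lambda(\nu^{-1}(v))$. The substitution $v=\nu(s)$, together with \eqref{eq:time} and Fubini's theorem, gives
\begin{equation}\label{eq:three}
\int_0^{\nu(t)}m'(\Lambda^*)\,dv=\frac1t,\qquad\int_0^\infty m'(\Lambda^*)\Lambda^*\,dv=1,\qquad\int_0^\infty m(\Lambda^*)\,dv=\beta_k\int_0^\infty R^*|m''|\,dt .
\end{equation}

Take a grid as before. Let $\hat R\le R^*$ be the concave function that interpolates linearly through $(0,0)$ and the points $(t_j,R^*(t_j))$ for $j\ge1$, and is constant after $t_J$. Consider $T=n$ identically distributed applicants. Each is worth the slope of $\hat R$ on $(t_{j-1},t_j)$ with probability $(t_j-t_{j-1})/n$, for $j=1,\dots,J$, and $0$ otherwise. This instance is $(t_J/n)$-small, and its function $R$ is $\hat R$. Since $T=n$,
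\[
\OPT=U\ge\int_0^\infty m(q(z))\,dz=\int_0^\infty\hat R\,|m''|\,dt .
\]

Giving all $n$ applicants the cutoff of an option $u$ shows that $np_uv_u\le\hat R(np_u)$. So $v_u\le\nu(np_u)$ whenever $p_u>0$. By the first identity in \eqref{eq:three}, every $x\in\mathcal P$ satisfies
\[
\int_0^\infty m'(\Lambda^*)\Lambda_x\,dv=\sum_ux_up_u\int_0^{v_u}m'(\Lambda^*)\,dv\le\sum_u\frac{x_u}n\le1 .
\]
Now integrate the tangent bound $m(\Lambda_x)\le m(\Lambda^*)+m'(\Lambda^*)(\Lambda_x-\Lambda^*)$. The other two identities in \eqref{eq:three} give $G(x)\le\beta_k\int_0^\infty R^*|m''|\,dt$.

By Proposition~\ref{prop:poisson}, a cutoff policy with plan $H$ earns at most $f(H)\le G(\mathbf 1_H)/(1-t_J/n)$. Its ratio to $\OPT$ is thus at most
\[
\frac{\beta_k}{1-t_J/n}\cdot\frac{\int_0^\infty R^*|m''|\,dt}{\int_0^\infty\hat R\,|m''|\,dt}.
\]
By dominated convergence, a long and fine grid brings the second factor arbitrarily close to $1$. Taking $n$ large then makes the instance $\theta$-small and the ratio at most $\beta_k+\xi$. \qed

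\end{document}
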